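\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lma}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{qst}{Question}

\newcommand{\tR}{{\mathbb{R}}}
\newcommand{\tZ}{{\mathbb{Z}}}
\newcommand{\tS}{{\mathbb{S}}}
\newcommand{\tC}{{\mathbb{C}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bi}{\operatorname{bridge}}
\newcommand{\ba}{\operatorname{braid}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hc}{\kappa_{{\rm hol}}}
\newcommand{\D}{{\mathcal D}}

\begin{document}

\title{Holonomic curvature, bridge-index and braid-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ekholm and Weistrand bounded the infimum of total curvature over the
holonomic representatives of a link from below by a linear combination
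of its braid-index and its bridge-index, and asked whether this bound is
always attained. We show that it is attained by every link of
bridge-index at most two, and that it is missed by a definite amount by
infinitely many knots of each larger bridge-index. Among links the error
is unbounded.

The positive result comes from a new upper bound in terms of plats.
\end{abstract}

\maketitle

\section{Introduction}
All links in this paper are oriented. A smooth real function $f$ on a
finite union of circles has a {\em holonomic curve} $c=(f,f',f'')$ in
$\tR^3$, with coordinates $(x_1,x_2,x_3)$. Every link is represented by
an embedded curve of this kind (Vassiliev~\cite{V}; see also \cite{BW},
\cite{EWo}). The {\em holonomic curvature} $\hc(L)$ is the infimum of the
total curvatures of these representatives.

Without the holonomic constraint the infimum is $2\pi\bi(L)$, by a
theorem of Milnor~\cite{M}. With it, Ekholm and Weistrand
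\cite[Theorem 2]{EW} proved that
\begin{equation}\label{ew}
A\ba(L)+(2\pi-A)\bi(L)\le\hc(L)\le2\pi\ba(L).
\end{equation}
Here $A\approx1.29\pi$ is half the area of
$\{(x,y,z)\in\tS^2\colon y^2>4xz\}$. They constructed knots attaining
the lower bound for each bridge-index at least two and each larger
braid-index, and asked \cite[Question 1]{EW} whether all links attain
it. In other words, does the {\em defect}
$$
\df(L)=\hc(L)-A\ba(L)-(2\pi-A)\bi(L)
$$
always vanish? We know of no later progress on this question. The
answer is no, and we find exactly the bridge-indices for which it is yes.

\begin{thm}\label{thmmain}
{\rm(a)} Every link of bridge-index at most $2$ has defect $0$.

{\rm(b)} For every $b\ge3$ there are infinitely many knots $K$ with
$\bi(K)=b$ and $\df(K)\ge2\pi-A$.
\end{thm}

\begin{cor}\label{cor}
The holonomic curvature of a knot is not determined by its bridge-index
and braid-index. Moreover, there are $\eta>0$ and non-split links
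$L_1,L_2,\dots$ with $\df(L_j)\ge j(2\pi-A)\ge\eta\ba(L_j)$.
\end{cor}
\noindent
Section~\ref{pfmain} deduces both statements from the two results that
follow.

Let $\sigma_1,\dots,\sigma_{2b-1}$ be the standard generators of the
braid group $B_{2b}$, and let $B_b\times B_b$ be the subgroup generated
by those other than $\sigma_b$. Consider a word
\begin{equation}\label{word}
g_0\,\sigma_b^{\pm2}\,g_1\,\sigma_b^{\pm2}\cdots\sigma_b^{\pm2}\,g_k,
\qquad g_i\in B_b\times B_b,
\end{equation}
with arbitrary signs. Its {\em plat closure} is formed by joining
position $i$ to position $2b+1-i$ by nested arcs at both ends. The first
$b$ strands are oriented forward and the others backward.

\begin{thm}\label{thmup}
If $L$ is the plat closure of \eqref{word}, then $\hc(L)\le2\pi b+Ak$.
\end{thm}
\noindent
For $k=0$ this is the upper bound in \eqref{ew}. The proof, in
Section~\ref{pfup}, adapts the local model used for the examples in
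\cite{EW}.

\begin{prp}\label{prp}
Let $b\ge3$ and $\ell\ge0$. There are infinitely many knots $K$ of
bridge-index $b$ with the following property. Suppose that the holonomic
curve $c$ of a generic function $f$ represents $K$, and that some linear
function restricts to a Morse function on $c$ with exactly $b$ maxima.
Then $f$ has more than $\ba(K)+\ell$ local maxima.
\end{prp}
\noindent
The knots are built in Section~\ref{knots}, and the proposition is
proved in Section~\ref{pfprp}. In these knots one strand weaves many
times around a ring of other strands, twisting with two of them in both
directions. In a holonomic curve, the sign of a crossing is dictated by
the half-plane containing it. This forces the ring apart, after which
the weave takes more turns.

We do not compute $\hc$ for these knots, and their braid-indices are not
made explicit. The following also remains open.
\begin{qst}
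Is the defect unbounded on knots, or on links of a fixed bridge-index?
\end{qst}

\section{Holonomic curves}\label{sechol}
\subsection{Total curvature}
By Crofton's formula applied to the unit tangent, a regular arc or closed
curve $c$ satisfies
\begin{equation}\label{crofton}
\int_c\kappa\,ds=\frac14\int_{\tS^2}\#\{t\colon\la c'(t),v\ra=0\}\,dv.
\end{equation}
For closed curves this is Milnor's formula
$\frac12\int_{\tS^2}\mu(c,v)\,dv$, where $\mu(c,v)$ counts the local
maxima of $\la c,v\ra$. Total curvature is continuous under smooth
perturbations of an embedding. So in computing $\hc$ we may restrict to
generic $f$, and in particular to Morse functions.

\begin{lma}[Ekholm--Weistrand]\label{low}
Let $f$ be generic with $n$ local maxima, and let its holonomic curve $c$
represent $L$. Then $n\ge\ba(L)$. If $\mu(c,v)\ge\beta$ for almost every
$v$, then $\int_c\kappa\,ds\ge An+(2\pi-A)\beta$.
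\end{lma}
\begin{proof}
The first claim is proved in \cite[Section 3]{EW}. By
\cite[Lemma 2]{EW}, $\mu(c,v)\ge n$ almost everywhere in the region
$y^2>4xz$. Now apply Milnor's formula.
\end{proof}

\subsection{Diagrams}\label{diagrams}
Where $x_2\ne0$, a holonomic curve has the form $(x_1,y,yy')$ for a
function $y=y(x_1)$. We call such an arc a {\em graph}. Conversely, any
graph with $y\neq0$ is holonomic for the parameter given by $dt=dx_1/y$.
It runs to the right if $y>0$ and to the left if $y<0$. When two graphs
cross in the $x_1x_2$-plane, their difference in $x_3$ is $y$ times their
difference in slope. Hence, as observed in \cite{V}, all crossings in
$x_2>0$ have one sign and all crossings in $x_2<0$ have the other.

\section{Proof of Theorem~\ref{thmmain}}\label{pfmain}
The unknot has defect $0$ by \eqref{ew}. So part (a) follows from
\eqref{ew}, Theorem~\ref{thmup} and the next lemma. The lemma is a form
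of Murasugi's computation of the braid-index of two-bridge links
\cite{Mu}; we give a direct proof.

\begin{lma}
A link $L$ of bridge-index $2$ is the plat closure of a word \eqref{word}
with $b=2$ and $k\le\ba(L)-2$.
\end{lma}
\begin{proof}
The link is the plat closure of a $4$-braid preserving the set of forward
strands, hence of a word in $\sigma_1,\sigma_2^2,\sigma_3$. A flype
replaces $\sigma_3$ by $\sigma_1$. Put $\sigma=\sigma_1$ and
$\tau=\sigma_2^{-2}$; with our orientations their crossings are positive.
The full twist $(\sigma_1\sigma_2^2)^2$ is trivial on the four-punctured
sphere, so within a plat we may use
$$
\tau\sigma^{-1}\tau=\sigma,\qquad
\tau^{-1}=\sigma^{-1}\tau\sigma^{-1}.
$$
Thus $L$ is the closure of
$\sigma^{p_0}\tau\sigma^{p_1}\cdots\tau\sigma^{p_k}$. Choose $k$ minimal.
Since $\ba(L)\ge2$, we may assume $k\ge1$. The first relation gives
$p_i\ne-1$ for $0<i<k$. A factor $\tau^{\pm1}$ at either end of the word
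can be deleted. As $\sigma^{-1}\tau=\tau^{-1}\sigma$ and
$\tau\sigma^{-1}=\sigma\tau^{-1}$, it follows that
$p_0,p_k\notin\{0,-1\}$.

We compute the framed HOMFLY polynomial $X$. It satisfies
$X_+-X_-=zX_0$, a positive curl multiplies it by $a$, and an extra circle
multiplies it by $(a-a^{-1})/z$. Let $e_0$ be the tangle of nested arcs
at the start of the plat, and let $e_1=\sigma e_0$. Then
$\sigma^pe_0=c_{p-1}e_0+c_pe_1$, where $c_0=0$, $c_1=1$ and
$c_{p+1}=zc_p+c_{p-1}$. The polynomial $c_p$ vanishes only for $p=0$.
The skein relation gives $\tau e_0=a^2e_0$ and $\tau e_1=e_1+za^2e_0$.
Hence
$$
\tau(\alpha e_0+\beta e_1)=\beta e_1+a^2(\alpha+z\beta)e_0,
$$
and the closure of $\alpha e_0+\beta e_1$ has
$zX=a(\alpha+z\beta)-a^{-1}\alpha$. The highest and lowest terms of $zX$
for our plat are therefore
$$
a^{2k+1}\prod_{i=0}^kc_{p_i+1}\qquad\text{and}\qquad
-a^{-1}c_{p_0}c_{p_k}\prod_{0<i<k}c_{p_i+1}.
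$$
Both are non-zero, so the $a$-span is $2k+2$. By the
Morton--Franks--Williams inequality \cite{Mo}, \cite{FW}, the span is at
most $2\ba(L)-2$.
\end{proof}

For part (b), let $K$ be given by Proposition~\ref{prp} with $\ell=0$.
Let $c$ be the holonomic curve of a generic function with $n$ maxima,
representing $K$. If $\mu(c,v)\ge b+1$ for almost every $v$, then
Lemma~\ref{low} gives
$$
\int_c\kappa\,ds\ge A\ba(K)+(2\pi-A)(b+1).
$$
Otherwise some $\la c,v\ra$ is a Morse function with exactly $b$ maxima.
Then $n\ge\ba(K)+1$, and Lemma~\ref{low} gives
$$
\int_c\kappa\,ds\ge A(\ba(K)+1)+(2\pi-A)b.
$$
Since $A>2\pi-A$, we get $\df(K)\ge2\pi-A$.\qed

\subsection{Proof of Corollary~\ref{cor}}
Let $K$ be as in Theorem~\ref{thmmain}(b). By \eqref{ew},
$\ba(K)>\bi(K)$. So \cite[Proposition 1]{EW} provides a knot with the
same two indices and defect $0$.

Let $L_j$ consist of $j$ coherently oriented parallel copies of $K$, with
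pairwise linking number $1$. Then $\ba(L_j)\le j\ba(K)$ and
$\bi(L_j)\le j\bi(K)$. Each component of a holonomic representative of
$L_j$ is a holonomic representative of $K$, so $\hc(L_j)\ge j\hc(K)$.
Thus $\df(L_j)\ge j\df(K)$, and we take $\eta=(2\pi-A)/\ba(K)$.\qed

\section{Proof of Theorem~\ref{thmup}}\label{pfup}
We draw the plat along the $x_1$-axis, with the forward strands in
$x_2>0$ and the backward strands in $x_2<0$.

Let $\Delta^2\in B_b$ be the full twist. On the sphere with $2b$
punctures, the full twists of the first $b$ and of the last $b$ points
are the same Dehn twist. So $L$ is unchanged if we multiply $g_i$ by a
power of $(\Delta^2,\Delta^{-2})$. For a suitable power, each of the two
factors of $g_i$ is a word whose crossings all have the sign required in
Section~\ref{diagrams}. We may therefore draw every $g_i$ with graphs.
We let each of the $2b$ closing arcs cross the axis along a short
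holonomic arc of a quadratic polynomial, and draw the rest of it with
graphs.

It remains to draw the factors $\sigma_b^{\pm2}$. Place one of them at
$x_1=0$, and keep the strands not involved farther from the axis. Fix an
even $q\ge4$. For small $\delta>0$, let strand $b$ follow the holonomic
curve of
$$
f_\delta(t)=\frac{t^{q+1}}{q+1}
+\chi(t)\Big(\frac{\delta t^3}{3}-\delta^2t\Big),\qquad|t|\le2,
$$
where the cut-off $\chi$ equals $1$ on $[-1,1]$ and vanishes near $\pm2$.
Let strand $b+1$ be the graph of $-y_0-\frac12\delta^2\chi_0$. Here
$y_0\ge0$ is smooth and vanishes exactly on an interval containing the
range of $f_0$ in its interior, and $\chi_0\ge0$ is a cut-off equal to
$1$ on this interval. Join these pieces to the others by graphs
independent of $\delta$.

On $[-1,1]$ the function $u=f_\delta'=t^q+\delta t^2-\delta^2$ satisfies
\begin{equation}\label{core}
u\ge-\delta^2,\quad u''\ge2\delta,\quad |u'|\le|t|\,u'',\quad
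|u|\le(t^2+\delta)\,u''.
\end{equation}
To identify the link, fix a small $\lambda>0$ and project by
$(x_1+\lambda x_3,\,x_2)$. Away from the factors $\sigma_b^{\pm2}$ this
changes the diagram only slightly. By \eqref{core}, $u+\lambda u''>0$ for
small $\delta$, so the first coordinate is monotone on both strands. They
cross exactly twice, at the solutions of $u=-\delta^2/2$. At these
crossings $x_3=0$ on strand $b+1$, while $x_3=u'$ takes opposite signs on
strand $b$. So we have drawn one of $\sigma_b^{\pm2}$. Reflecting the
local picture in the origin, which preserves holonomic curves, gives the
other. We thus obtain a holonomic representative of $L$.

Now apply the map $(x_1,x_2,x_3)\mapsto(x_1,sx_2,s^2x_3)$, $s>0$. It
amounts to replacing $f(t)$ by $f(st)$. We let $\delta\to0$ and then
$s\to0$. The quadratic arcs are planar and convex, and each has total
curvature at most $\pi$. Apart from these and the $k$ arcs $|t|\le1$
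above, the curve consists of graphs. They converge smoothly as
$\delta\to0$, and then converge smoothly to straight segments as $s\to0$.
Their total curvature therefore tends to $0$.

For an arc $|t|\le1$, the integrand in \eqref{crofton} at $v=(x,y,z)$
counts zeros of the polynomial $xu+syu'+s^2zu''$, so it is at most $q$
for almost every $v$. Fix $v$ with $z\ne0$. By \eqref{core}, there is a
neighborhood of $t=0$ which contains no zero for all small $\delta$. As
$\delta\to0$ the polynomial converges to
$$
t^{q-2}\big(xt^2+sqyt+s^2q(q-1)z\big).
$$
Hence, for almost every $v$ and small $\delta$, there are at most two
zeros if $qy^2>4(q-1)xz$, and none otherwise. Let $2A_q$ be the area of
this region of $\tS^2$. By dominated convergence, the upper limit of the
total curvature of the arc is at most $A_q$. Thus
$\hc(L)\le2\pi b+A_qk$. Finally, $A_q\to A$ as $q\to\infty$.\qed

\section{The knots $K(b,m,N)$}\label{knots}
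\subsection{Twisting numbers}
On a sphere with at least four punctures, a {\em curve} is an isotopy
class of essential simple closed curves. Two curves {\em cross} if their
geometric intersection number $i(\cdot,\cdot)$ is positive. If $\alpha$
and $\beta$ cross $\gamma$, their signed twisting number
$\tw_\gamma(\alpha,\beta)$ is defined up to a bounded error. Its absolute
value is, up to a bounded error, the annular subsurface distance; see
\cite[Section 2.4]{MM} and \cite[Section 4]{Mi}. We use the following
known facts. Let $T_\gamma$ denote the Dehn twist.
\begin{itemize}
\item[(F1)] For curves crossing $\gamma$,
\begin{gather*}
\tw_\gamma(\alpha,\beta)+\tw_\gamma(\beta,\beta')
=\tw_\gamma(\alpha,\beta')+O(1),\\
|\tw_\gamma(\alpha,\beta)|\le i(\alpha,\beta)+O(1),\qquad
\tw_\gamma(\alpha,T_\gamma^p\alpha)=p+O(1).
\end{gather*}
\item[(F2)] (Behrstock \cite{Be}.) If $\alpha$ and $\gamma'$ cross
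$\gamma$ and $|\tw_\gamma(\alpha,\gamma')|$ exceeds a certain constant,
then $\alpha$ crosses $\gamma'$ and $\tw_{\gamma'}(\alpha,\gamma)=O(1)$.
\end{itemize}
Now let there be $2b\ge6$ punctures, and let $\dist$ be the distance in
the curve graph. The {\em disc set} of a trivial $b$-string tangle
consists of the curves that bound discs in its complement. The
{\em distance} of a bridge sphere is the distance between its two disc
sets.
\begin{itemize}
\item[(F3)] (Masur--Minsky \cite[Theorem 3.1]{MM}.) If every vertex of a
geodesic from $\alpha$ to $\beta$ crosses $\gamma$, then
$\tw_\gamma(\alpha,\beta)=O(1)$.
\item[(F4)] Geodesics with both ends in a disc set stay within bounded
distance of it (\cite[Lemma 3.1]{IM}, \cite{HIKK}, following
\cite{MM2}). There are curves arbitrarily far from a disc set \cite{IS}.
\item[(F5)] (Tomova \cite{T}.) If a $b$-bridge sphere of a knot has
distance greater than $2b$, then the knot has bridge-index $b$, and all
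its $b$-bridge spheres are isotopic through bridge spheres.
\end{itemize}

\subsection{The construction}
A {\em motion} is a path of configurations of labelled points in
$\tC\setminus\{0\}$. The points are of two {\em kinds}, {\em rising} and
{\em falling}. The motion traces a braid in $\tC\times\tR$, whose strands
we orient up or down accordingly. By dragging the plane along, we
identify the punctured Riemann spheres at all times with one surface.

Our {\em model motion} has $b$ points of each kind, and we call its
surface $S$. Among the points are three rising ones, $M,P,Q$, and three
falling ones, $Z_1,Z_2,Z_3$. All points except $M$ are at rest. The
points $P,Z_1,Q,Z_2,Z_3$ lie on the unit circle in this counterclockwise
order, and the unnamed points lie well inside it.

Let $m$ be even. The point $M$ starts between $Z_3$ and $P$ and makes $m$
counterclockwise laps of the unit circle. It avoids the points $Z_i$ by
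swerving alternately to the outside and to the inside, beginning with the
outside. It passes $P$ and $Q$ on the outside, making $2m$ {\em visits}
to them in all. At the $k$th visit it also makes $\epsilon_kN$ full turns
along a small circle around the visited point $X_k$. Thus
$$
(X_k)=(P,Q,P,Q,\dots),\qquad\text{and we take}\quad
(\epsilon_k)=(+,+,-,-,+,+,-,-,\dots).
$$
Let $a_k$ be the arc in $S$ given by the short segment from $M$ to $X_k$
at the $k$th visit. Let $\gamma_k$ be the curve around $a_k$. The curves
$\gamma_k$ and $\gamma_{k+1}$ cross, since they enclose $\{M,P\}$ and
$\{M,Q\}$ in some order.

Let $w_k\in\tZ^3$ record how $M$ passes $Z_1,Z_2,Z_3$ between visits $k$
and $k+1$, with $1$ for outside and $-1$ for inside. Then
\begin{equation}\label{wk}
w_1=(1,0,0),\qquad w_2=(0,-1,1),\qquad w_{k+2}=-w_k.
\end{equation}

We close the resulting pure braid with trivial tangles $T_-$ below and
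$T_+$ above. Their arcs join rising points to falling points, in such a
way that the result is a knot. Let $\D_\pm$ be their disc sets. Fix
$R>2b+1$ that exceeds the bound in (F4) by at least $2$. We require
\begin{equation}\label{far}
\dist(\gamma_1,\D_-)\ge R,\qquad\dist(\gamma_{2m},\D_+)\ge R.
\end{equation}
The pure mapping class group has finitely many orbits of curves. So by
(F4), \eqref{far} can be achieved by changing $T_\pm$ by pure braids.
The curve $\gamma_1$ seen at the initial time, and $\gamma_{2m}$ seen at
the final time, do not depend on $m$ or $N$. Hence we can fix $T_\pm$
independently of $m$ and $N$.

\begin{dfn}
The knot obtained in this way is denoted $K(b,m,N)$.
\end{dfn}
From now on the constants in $O(1)$ depend only on $b$ and $T_\pm$.

\begin{lma}\label{model}
There is a constant $C_0$, independent of $m$ and $N$, with
$\ba(K(b,m,N))\le m+C_0$. If $N$ is large, then all $\alpha_\pm\in\D_\pm$
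cross all $\gamma_k$, and
\begin{align}
\tw_{\gamma_k}(\alpha_-,\gamma_{k+1})&=\epsilon_kN+O(1)
&&(1\le k<2m),\label{tw1}\\
\tw_{\gamma_k}(\alpha_-,\alpha_+)&=\epsilon_kN+O(1)
&&(1\le k\le2m).\label{tw2}
\end{align}
Moreover, $\dist(\D_-,\D_+)\ge R-1$.
\end{lma}
\begin{proof}
Let the resting points drift through a fixed small angle, the rising ones
counterclockwise and the falling ones clockwise. Make the circles at the
visits so small that the argument of $M$ increases throughout. The braid
part of the oriented knot then winds monotonically about the axis
$\{0\}\times\tR$, through an angle less than $2\pi(m+1)$. Alexander's
construction makes the two fixed tangles wind monotonically as well,
keeping their ends fixed, through an angle independent of $m$ and $N$.
This gives $C_0$.

A full turn at the $k$th visit is a Dehn twist about $\gamma_k$, and the
motion between consecutive visits is one of finitely many. With the
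appropriate sign convention, (F1) gives
$$
\tw_{\gamma_k}(\gamma_{k-1},\gamma_{k+1})=\epsilon_kN+O(1),
\qquad1<k<2m.
$$
By \eqref{far}, (F4) and (F3), all members of $\D_-$ cross $\gamma_1$,
and their mutual twisting about it is bounded. The same holds for $\D_+$
and $\gamma_{2m}$. So the formula extends to $k=1$ and $k=2m$ if we put
$\gamma_0=\alpha_-$ and $\gamma_{2m+1}=\alpha_+$.

Suppose \eqref{tw1} holds for $k$. By (F2), $\alpha_-$ crosses
$\gamma_{k+1}$ and $\tw_{\gamma_{k+1}}(\alpha_-,\gamma_k)=O(1)$, with a
bound independent of $k$. This gives \eqref{tw1} for all $k$ by
induction. In the same way $\tw_{\gamma_k}(\gamma_{k+1},\alpha_+)=O(1)$
for $k<2m$, and \eqref{tw2} follows. Finally, by \eqref{tw2} and (F3),
any geodesic from $\alpha_-$ to $\alpha_+$ comes within distance $1$ of
$\gamma_1$. So its length is at least $R-1$.
\end{proof}

By (F5), for large $N$ the knot $K(b,m,N)$ has bridge-index $b$, and
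$\dist(\D_-,\D_+)$ is an invariant of it. As $R$ may be taken arbitrarily
large, Proposition~\ref{prp} will follow once we verify its conclusion
for each $R$ and some large $m$ and $N$.

\section{Proof of Proposition~\ref{prp}}\label{pfprp}
Let $K=K(b,m,N)$, where first $m$ and then $N$ will be chosen large. Let
$c$ and $f$ be as in the proposition, and let $n$ be the number of local
maxima of $f$. Suppose, for a contradiction, that $n\le\ba(K)+\ell$. Then
\begin{equation}\label{hyp}
n\le m+C_1,\qquad\text{where }C_1=C_0+\ell.
\end{equation}
We use four lemmas, whose proofs are postponed to
Sections~\ref{pfmotion}--\ref{pfpass}.

The first converts $c$ into a motion. A {\em half-plane} will mean a
component of $\tC\setminus\tR$. For a moving point $U$, let $2\pi\nu(U)$
be the total variation of its argument.

\begin{lma}\label{motion}
There is a motion of $b$ rising and $b$ falling points, and an
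identification of its surface with $S$ respecting kinds, such that:
\begin{itemize}
\item[(i)] The arguments of rising points strictly increase, those of
falling points strictly decrease, and $\sum_U\nu(U)\le n$.
\item[(ii)] Some member of $\D_-$ can be drawn as a square at the initial
time, and some member of $\D_+$ can be drawn as a square at the final
time.
\item[(iii)] Each half-plane $H$ has a sign $\epsilon_H$ with the
following property. If two points of the same kind stay in $H$ during a
time interval, then the exponent $e$ of the two-strand braid they trace
satisfies $\epsilon_He\ge-O(1)$.
\end{itemize}
\end{lma}

We now work with this motion, and name its points by means of the
identification. A {\em passing} occurs when a rising and a falling point
lie on a common ray from the origin. By (i), points $U$ and $Z$ of
different kinds have at most $\nu(U)+\nu(Z)+1$ passings, and $U$ meets
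the real axis at most $2\nu(U)+1$ times. Call a time {\em special} if it
is the first or last time, if a passing occurs, or if a point lies on the
real axis. The special times cut the motion into $r$ intervals. By
\eqref{hyp}, $r$ has a bound that does not depend on $N$ or $c$.

Between consecutive special times, order the points by their arguments in
$(0,2\pi)$. A {\em run} is a maximal set of consecutive points of one
kind in one half-plane. Its {\em box} is a sector of that half-plane,
with vertex $0$, containing the run and no other point, and cut off by a
large square. Throughout the interval the runs are constant, and so are
the isotopy classes of their boxes in $S$.

The {\em frame} $F(t)$ is the set of curves that can be drawn at time $t$
as polygons with at most eight sides. It contains the thin rectangles
around the edges of a monotone polygonal path through the points, so
every curve crosses some member of it. Any two members have bounded
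intersection number. By (F1), $F(t)$ can therefore be used as an argument
of $\tw_\gamma$, with error $O(1)$. All these notions also apply after
some of the points are forgotten.

\begin{lma}\label{frames}
Let $t\le t'$ lie in a closed interval between consecutive special times.

{\rm(a)} If the curve $\gamma$ is not isotopic into a box, then
$\tw_\gamma(F(t),F(t'))=O(1)$.

{\rm(b)} Suppose only two points of each kind are kept, and $\gamma$ is
isotopic into a box. Then $\tw_\gamma(F(t),F(t'))=\pm\frac12e+O(1)$.
Here $e$ is the sum of the exponents of the braids traced by the
two-point runs during $[t,t']$, and the sign is the same for all
intervals.
\end{lma}

The next lemma finds the twist regions of the model in our motion.

\begin{lma}\label{visible}
If $N$ is large in terms of $m$, there are non-special times
$t_1\le\dots\le t_{2m}$ such that, at time $t_k$, the arc $a_k$ is
isotopic into the box of a run of rising points.
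\end{lma}

For a rising point $U$, define $\omega_U[t,t']\in\tZ^3$ as follows. Its
$i$th entry is the number of passings of $U$ outside $Z_i$, minus the
number inside $Z_i$, during $[t,t']$. We write $\equiv$ for congruence
modulo $(1,1,1)$.

\begin{lma}\label{pass}
For $1\le k\le2m-2$, and with a sign independent of $k$,
$$
\omega_M[t_k,t_{k+2}]-\omega_{X_k}[t_k,t_{k+2}]\equiv\pm(w_k+w_{k+1}).
$$
\end{lma}

We now derive the contradiction in three steps.

\smallskip
{\em Step 1: The points $P,Q,Z_1,Z_2,Z_3$ make boundedly many turns.}
By \eqref{wk}, $w_k+w_{k+1}$ is $\pm(1,-1,1)$ if $X_k=P$, and
$\pm(1,1,-1)$ if $X_k=Q$. Let $(X;i,j)$ be one of
\begin{equation}\label{quad}
(P;1,2),\qquad(P;2,3),\qquad(Q;1,3),\qquad(Q;2,3).
\end{equation}
Whenever $X_k=X$, the $i$th and $j$th entries of $w_k+w_{k+1}$ differ by
$2$. By Lemma~\ref{pass}, each of the $m-1$ corresponding intervals
$[t_k,t_{k+2}]$ contains at least two passings of $M$ or $X$ with $Z_i$
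or $Z_j$. Summing our bound on passings over these four pairs gives
$$
\nu(M)+\nu(X)+\nu(Z_i)+\nu(Z_j)\ge m-3.
$$
Each of $P,Q,Z_1,Z_2,Z_3$ is absent from one of these four inequalities.
By \eqref{hyp} and Lemma~\ref{motion}(i), each of them has
$\nu\le C_1+3$. Together they meet the real axis at most $E=10C_1+35$
times.

We can therefore divide $\{1,\dots,2m\}$ into at most $E+1$ {\em blocks}
of consecutive indices, so that each of these five points stays in one
half-plane from the first to the last time $t_k$ of a block.

\smallskip
{\em Step 2: In a block with at least eight indices, $P$ and $Q$ lie in
one half-plane and $Z_1,Z_2,Z_3$ lie in the other.}
Let $(X;i,j)$ be as in \eqref{quad}, and let $H$ be the half-plane of
$X$. It suffices to show that neither $Z_i$ nor $Z_j$ lies in $H$.

Forget all points except $M,X,Z_i,Z_j$, and mark the resulting objects
with a bar. Let $X_k=X$, with $k-2$ and $k+2$ in the block. The block
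contains such indices $k$ with both values of $\epsilon_k$. The arcs
$a_{k\pm2}$ are not homologous to $a_k$ in the complement of
$\{Z_i,Z_j\}$, by \eqref{wk}. So $\bar\gamma_{k\pm2}\ne\bar\gamma_k$, and
on a four-punctured sphere distinct curves cross. In the model, the turns
of $M$ around the forgotten one of $P,Q$ have become trivial. Hence (F1)
gives
$$
\tw_{\bar\gamma_k}(\bar\gamma_{k-2},\bar\gamma_{k+2})=\epsilon_kN+O(1).
$$
By Lemma~\ref{visible}, at time $t_{k\pm2}$ the curve
$\bar\gamma_{k\pm2}$ is the boundary of the box of the run $\{M,X\}$. It
thus belongs to $\bar F(t_{k\pm2})$, and
\begin{equation}\label{sign}
\tw_{\bar\gamma_k}\big(\bar F(t_{k-2}),\bar F(t_{k+2})\big)
=\epsilon_kN+O(1).
\end{equation}

Suppose that $Z_i$ or $Z_j$ lies in $H$. The only possible two-point runs
are $\{M,X\}$ and $\{Z_i,Z_j\}$, and both can then occur only in $H$. Cut
$[t_{k-2},t_{k+2}]$ at the special times, and apply Lemma~\ref{frames}
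and Lemma~\ref{motion}(iii) to each piece. We find that the left side of
\eqref{sign}, multiplied by a sign independent of $k$, is at least
$-O(r)$. For large $N$ this contradicts \eqref{sign} for one of the two
values of $\epsilon_k$.

\smallskip
{\em Step 3: The point $M$ makes too many turns.}
Take a block with $l\ge8$ indices, and let $H$ be the half-plane of $P$
and $Q$. By Step 2, neither $P$ nor $Q$ passes any $Z_i$ within the
block. With $\omega_k=\omega_M[t_k,t_{k+1}]$, Lemma~\ref{pass} becomes
$$
\omega_k+\omega_{k+1}\equiv\pm(w_k+w_{k+1}).
$$
At each time $t_k$ of the block, $M$ lies in $H$, since it shares a box
with $X_k$. Call the interval $[t_k,t_{k+1}]$ {\em idle} if $M$ stays in
$H$ throughout; then $\omega_k=0$. Two consecutive intervals cannot both
be idle, because $w_k+w_{k+1}\not\equiv0$. Nor can the intervals numbered
$k$ and $k+2$, since subtracting two consecutive congruences would give
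$w_k\equiv w_{k+2}=-w_k$, which is false.

So at least two of any three consecutive intervals are not idle, and in
each of these $M$ meets the real axis at least twice. Hence $M$ meets the
real axis at least $\frac43(l-8)$ times within the block. This is
trivially true for $l<8$ as well. Summing over the blocks,
$$
\tfrac43\big(2m-8(E+1)\big)\le2\nu(M)+1\le2(m+C_1)+1.
$$
Since $E$ and $C_1$ do not depend on $m$, this fails for large $m$.\qed

\subsection{Proof of Lemma~\ref{motion}}\label{pfmotion}
Let $h=\la c,v\ra$ be the given Morse function, with $v=(x,y,z)$. After
perturbing $v$, we may assume that $z\ne0$, and that the critical points
of $h$ and the zeros of $f'$ all lie at different heights.

All minima of $h$ lie below all maxima. Otherwise we could raise maxima
past minima, one at a time, until $c$ is in bridge position. The last
exchange would leave a $b$-bridge sphere with disjoint compressing discs
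on its two sides. This is excluded by Lemma~\ref{model} and (F5).

The levels between the highest minimum and the lowest maximum are
therefore $b$-bridge spheres, and (F5) identifies them with $S$. After
replacing $v$ by $-v$ if necessary, this identification respects the two
sides, and hence the kinds of the points. Use $h$ as time and $(x_1,x_2)$
as coordinates in the level planes. Start just above the highest minimum
and stop just below the lowest maximum. At each of these two times, a
small square around the two points near the extremum bounds a compressing
disc. This will give (ii).

Let $J$ be a segment of the $x_1$-axis containing the range of $f$ in its
interior. The points cross $J$ at the zeros of $f'$, one at a time.
Replace each such crossing by a very quick detour that hugs $J$. The
detour goes around the right end of $J$ at a maximum of $f$, and around
the left end at a minimum. This does not change the braid.

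The complement of $J$ is foliated by vertical half-lines, together with
two fans of rays at the ends of $J$. Identify it with $\tC\setminus\{0\}$
so that the leaves become rays from $0$ and the half-planes $\pm x_2>0$
become half-planes. Along the oriented knot, $x_1$ increases where
$x_2>0$ and decreases where $x_2<0$. With the detours included, and with
the appropriate sense of rotation, the argument therefore increases
strictly along the knot, by $2\pi n$ in all. This gives (i).

While two points stay in $H$, they perform at most four half-detours,
each contributing $O(1)$ to the exponent. Disregarding these, the
exponent is the sum of the crossing signs of two arcs of $c$ in the
projection to the $x_1h$-plane, up to a global sign. Both arcs are graphs
in the same half-space $\pm x_2>0$. Compare this sum with the
corresponding sum for the $x_1x_2$-plane. Each counts, with error at most
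$1$, the half-turns of the difference vector of the two arcs in the
planes $x_1=\text{const}$. In the $x_1x_2$-plane all the crossings have
one sign, which depends only on $H$, by Section~\ref{diagrams}. This
gives (iii).\qed

\subsection{Proof of Lemma~\ref{frames}}
A polygon avoiding the points at a special time also avoids them at
nearby times. So we may assume that $t$ and $t'$ are not special.

(a) Consider the boundaries of the boxes, and the boundaries of the
truncated sectors spanned by two consecutive boxes. Their isotopy classes
are constant on $[t,t']$, and the essential ones belong to every frame.
The curves around consecutive pairs form a chain which fills the
complement of the boxes, unless that complement has no non-peripheral
curve at all. So if $\gamma$ is not isotopic into a box, it crosses a
common member of $F(t)$ and $F(t')$.

(b) Now $\gamma$ is the boundary of a two-point box. First suppose that
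the points in each box keep their order. Take two consecutive points on
different sides of $\gamma$. The truncated sector containing just these
two gives a curve that crosses $\gamma$ and lies in every frame, so the
twisting is bounded. The actual motion differs from such a motion by
powers of the half-twists in the two-point boxes, with the given
exponents up to $O(1)$. On the four-punctured sphere, the square of
either half-twist is $T_\gamma$. The claim follows from (F1).\qed

\subsection{Proof of Lemma~\ref{visible}}
Let $F_0,\dots,F_r$ be the frames at the special times, and let $B=O(1)$
be a large constant. By Lemma~\ref{motion}(ii) and \eqref{tw2},
$\tw_{\gamma_k}(F_0,F_r)=\epsilon_kN+O(1)$. If $N$ is large compared with
$rB$, there is therefore a least index $i=i(k)$ with
$|\tw_{\gamma_k}(F_{i-1},F_i)|>B$. Let $t_k$ be the midpoint of the
corresponding interval.

By Lemma~\ref{frames}(a), $\gamma_k$ is isotopic into a box at time
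$t_k$. It bounds a disc in that box. This disc contains either $M$ and
$X_k$, or all the other points. The second case is impossible, because
the other points include both kinds. So the box belongs to a run of
rising points, and $a_k$ is isotopic into it.

It remains to order the times. For $k<2m$ and $i<i(k)$ we have
$\tw_{\gamma_k}(F_0,F_i)=O(rB)$. So by \eqref{tw1},
$|\tw_{\gamma_k}(F_i,\gamma_{k+1})|$ is large, and (F2) gives
$\tw_{\gamma_{k+1}}(F_i,\gamma_k)=O(1)$ with a bound independent of $B$.
Hence $|\tw_{\gamma_{k+1}}(F_{i-1},F_i)|\le B$ for $0<i<i(k)$, provided
$B$ was chosen large enough. Thus $i(k+1)\ge i(k)$.\qed

\subsection{Proof of Lemma~\ref{pass}}\label{pfpass}
The arcs $a_k$ and $a_{k+2}$ have the same ends. Their difference has a
class in
$$
H_1\big(\tS^2\setminus\{Z_1,Z_2,Z_3\}\big)\cong\tZ^3/(1,1,1),
$$
which we compute in both motions.

In $\tC\times[t_k,t_{k+2}]$, form a loop $\Lambda$ as follows. Go up the
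strand of $M$, across $a_{k+2}$, down the strand of $X_k$, and back
across $a_k$. Draw the two arcs in the boxes given by
Lemma~\ref{visible}. The class we want is the vector of winding numbers
of $\Lambda$ about the three strands $Z_i$.

Consider the surface swept out by the ray from $0$ through $Z_i$. The two
arcs miss it. By Lemma~\ref{motion}(i), the strand of $M$ crosses it in
one direction at every passing with $Z_i$, and the strand of $X_k$, as
traversed in $\Lambda$, crosses it in the other. Let $o_i$ and $o_i'$ be
the signed numbers of crossings outside and inside $Z_i$. Then $o_i$ is
the winding number of $\Lambda$ about $Z_i$. The sum $o_i+o_i'$ is its
winding number about $0$, which does not depend on $i$. So twice our
class is
$$
(o_i-o_i')_{i=1}^3=\omega_M[t_k,t_{k+2}]-\omega_{X_k}[t_k,t_{k+2}]
$$
modulo $(1,1,1)$. The same count in the model motion gives
$w_k+w_{k+1}$. The sign in the lemma records whether the identification
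of the two surfaces preserves orientation.\qed

\end{document}
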